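\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\nd}{\operatorname{nd}}
\newcommand{\rnd}{\operatorname{rnd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ER}{\exists\mathbb{R}}
\numberwithin{equation}{section}

\title{Normal defect and separability: complexity and size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normal defect of a square matrix is the least number of rows and columns whose addition can make it normal. It is bounded below by the inertia of the self-commutator. We prove that deciding whether this bound is attained is complete for the existential theory of the reals. The same holds for real normal completions and for commuting completions of two symmetric matrices. The exact separability problem for bipartite quantum states is shown to be complete for this class as well, even for real states which pass the Peres test. Finally, the largest number of product states needed to represent an $m\times n$ separable state is shown to be of order $(mn)^2$ for all $m,n\ge2$, and asymptotic to the Carath\'eodory bound $(mn)^2$ as $\min\{m,n\}\to\infty$. In particular, the normal completions which certify $2\times n$ separability may have to be of size quadratic in $n$.
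\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{normal defect} $\nd(A)$ of $A\in\C^{n\times n}$, introduced in \cite{W}, is the least $p\ge0$ such that some matrix
\[
\begin{bmatrix}A&*\\ *&*\end{bmatrix}\in\C^{(n+p)\times(n+p)}
\]
is normal. It is always less than $n$. Write $i_+(H)$ and $i_-(H)$ for the numbers of positive and negative eigenvalues of a Hermitian matrix $H$. By \cite{KW},
\begin{equation}\label{lower}
\nd(A)\ge\delta(A):=\max\{i_+(A^*A-AA^*),\,i_-(A^*A-AA^*)\}.
\end{equation}

Kaliuzhnyi-Verbovetskyi, Spitkovsky and Woerdeman \cite{KSW} gave a procedure, based on elementary linear algebra, which decides whether $\nd(A)=1$. They did the same for real normal completions and for commuting completions of two Hermitian or two symmetric matrices. They also showed that \eqref{lower} is an equality for $n\le3$ and can be strict for $n=4$. Further special classes were treated in \cite{WW}. One reason for the interest in these problems is that normal completions characterize $2\times n$ separable states \cite{Wsep}, and their size controls the number of product states in a separable representation.

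Three questions are thus left. Is there a comparable procedure for an arbitrary normal defect? How hard is it to decide separability exactly? How many product states can a separable representation require? We answer the first two by locating both problems in a complexity class, and the third asymptotically.

The class $\ER$ consists of the decision problems which reduce in polynomial time to the real solvability of a system of polynomial equations and inequalities with integer coefficients. One has $\mathrm{NP}\subseteq\ER\subseteq\mathrm{PSPACE}$; see \cite{Can,Sch}. An $\ER$-complete problem is NP-hard, and does not belong to NP unless $\mathrm{NP}=\ER$. Input matrices will have entries in $\Q(i)$, or in $\Q$ in the real case. Our first result (Theorems \ref{thm:nd}, \ref{thm:rnd} and \ref{thm:csd}) is the following.

\smallskip
\emph{Deciding whether $\nd(A)=\delta(A)$ is $\ER$-complete. So are the corresponding problems for real normal completions and for commuting symmetric completions of two matrices.}
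\smallskip

Hence the procedure of \cite{KSW} has no efficient extension to arbitrary defect unless $\mathrm P=\ER$. The hardness results known to us concern many matrices. Koiran \cite[Theorem 38]{Ko2} proved that finding smallest commuting diagonalizable extensions is NP-hard when the number of matrices is part of the input, and he singled out the case of two matrices as not understood \cite{Ko1}. A commuting completion problem from quantum metrology was recently related to real separability, and to NP-hardness, in \cite{Con}. Our proof passes through the problem of minimizing the rank of a positive semidefinite matrix with free diagonal blocks; see \cite{TVZ} for hardness results on problems of that kind. What we need in addition is that the instances lie exactly at the bound \eqref{lower}, where normal completions are rigid.

A matrix $M$ acting on $\C^m\otimes\C^n$ is \emph{separable} if
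\begin{equation}\label{sep}
M=\sum_{t=1}^r x_tx_t^*\otimes y_ty_t^*,\qquad x_t\in\C^m,\ y_t\in\C^n.
\end{equation}
We do not normalize the trace. Gurvits \cite{Gu} proved that an approximate version of the separability problem is NP-hard, and Gharibian \cite{Gh} extended this to inverse polynomial accuracy. The problem is sometimes called NP-complete, for instance in \cite[Section 5]{KSW}. However, membership in NP has not been established for its exact version; see \cite{Io} for the distinction. Theorem \ref{thm:sep} determines the complexity of that version.

\smallskip
\emph{Deciding whether $M$ is separable is $\ER$-complete, even if $M$ is real and both $M$ and its partial transpose are positive semidefinite.}
\smallskip

Let $\ell(M)$ be the least $r$ in \eqref{sep}, and let $L(m,n)$ be the maximum of $\ell(M)$ over all separable $M$. Carath\'eodory's theorem gives $L(m,n)\le(mn)^2$ \cite{Ho}. It was asked in \cite{DTT} whether $L(m,n)$ can exceed $mn$. Chen and \DJ okovi\'c \cite{CD} showed that it can, by counting parameters; such a count gives $L(m,n)\ge(mn)^2/(2m+2n-3)$. Ha and Kye \cite{HK} proved that $L(2,4)\ge10$. We know of no earlier general lower bound of higher order than the parameter count, which is only linear in $n$ when $m$ is fixed. Theorem \ref{thm:len} shows that the truth is at the other end.

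\smallskip
\emph{There is $c>0$ such that $L(m,n)\ge c(mn)^2$ for all $m,n\ge2$. Moreover, $L(m,n)/(mn)^2\to1$ as $\min\{m,n\}\to\infty$.}
\smallskip

As in \cite{HK}, we use faces of the separable cone with finitely many extreme rays. The same principle was used by di Dio and Kummer \cite{DK} for Carath\'eodory numbers of polynomial moment problems.

All our reductions start from one problem. A finite graph is \emph{realizable} if its vertices can be placed in the plane, not necessarily at distinct points, so that every edge has length one. We use the following theorem of Schaefer \cite{Sch}: \emph{deciding whether a graph is realizable is $\ER$-complete.} Gluing the components together at a vertex does not affect realizability. So our graphs will be connected, with $\nu\ge2$ vertices. We orient and number the edges, and place one vertex at $0\in\C$. The positions of the other vertices form a vector $u\in\C^{\nu-1}$. Let $z_e(u)$ be the position of the head of the edge $e$ minus that of its tail. The linear map $u\mapsto(z_e(u))_e$ is injective, and the graph is realizable if and only if $|z_e(u)|=1$ for some $u$ and all $e$.

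Section~\ref{sec:compl} treats complex normal completions, Section~\ref{sec:re} real ones, and Section~\ref{sec:commut} pairs of symmetric matrices. Section~\ref{sec:sep}, on separability, can be read independently of them.

\section{The complex case}\label{sec:compl}

\begin{thm}\label{thm:nd}
The problem of deciding whether $\nd(A)=\delta(A)$ for a given $A\in\Q(i)^{n\times n}$ is $\ER$-complete. It remains so for matrices known to satisfy $\nd(A)\le\delta(A)+1$.
\end{thm}

The proof rests on two lemmas, which we state for both $\F=\C$ and $\F=\R$. For Hermitian $A_1,A_2\in\F^{n\times n}$, let $\cd_\F(A_1,A_2)$ be the least $p$ such that $A_1,A_2$ are the upper left corners of two commuting Hermitian matrices in $\F^{(n+p)\times(n+p)}$. These are the commuting Hermitian and commuting symmetric defects of \cite{KSW}. We have
\[
\cd_\C(A_1,A_2)=\nd(A_1+iA_2),
\]
and $\cd_\R\ge\cd_\C$ for real pairs.

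\subsection{A class of matrices with rigid completions}

Let $\Lambda$ be a real diagonal $s\times s$ matrix, and let $\Phi\in\F^{s\times t}$ have rank $s$. Put
\begin{equation}\label{pair}
A_1=\begin{bmatrix}0&\Phi^*\Lambda\\ \Lambda\Phi&0\end{bmatrix},\qquad
A_2=\begin{bmatrix}0&\Phi^*\\ \Phi&0\end{bmatrix},\qquad A=A_1+iA_2.
\end{equation}
With $G=\Phi\Phi^*$ and $H=i(\Lambda G-G\Lambda)$, direct multiplication gives
\begin{equation}\label{comm}
A^*A-AA^*=2i(A_1A_2-A_2A_1)=0\oplus2H.
\end{equation}
We call $R\in\F^{s\times s}$ a \emph{corrector} if $R\ge0$ and $G+R$ commutes with $\Lambda$.

\begin{lem}\label{lem:rigid}
Let $p=i_+(H)$.
\begin{itemize}
\item[(i)] $p\le\cd_\F(A_1,A_2)\le\rank R$ for every corrector $R$.
\item[(ii)] If $\cd_\F(A_1,A_2)=p$, then there is a corrector of rank $p$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The first inequality follows from \eqref{lower} and \eqref{comm}. For the second, write $R=\xi\xi^*$, where $\xi$ has $\rank R$ columns, and replace $\Phi$ in \eqref{pair} by $\begin{bmatrix}\Phi&\xi\end{bmatrix}$. This replaces $G$ by $G+R$, so the new pair commutes by \eqref{comm}. After a permutation of coordinates, it is a completion of $(A_1,A_2)$.

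(ii) Let
\[
B_j=\begin{bmatrix}A_j&X_j\\X_j^*&Z_j\end{bmatrix},\qquad j=1,2,
\]
be a commuting Hermitian completion over $\F$, where $X_j$ has $p$ columns. Put $X=X_1+iX_2$ and $Y=X_1-iX_2$. Since $B_1+iB_2$ is normal,
\[
D:=A^*A-AA^*=XX^*-YY^*.
\]
Let $0\ne v\in\C^t\oplus0$, so that $Dv=0$. The positive spectral subspace of $D$ has dimension $p$, and $X^*$ has $p$ rows. Hence $X^*w=0$ for some nonzero $w=w_++cv$ with $w_+$ in that subspace and $c\in\C$. Then
\[
w_+^*Dw_+=w^*Dw=-\|Y^*w\|^2.
\]
It follows that $w_+=0$ and $X^*v=Y^*v=0$. Therefore $X_j=\begin{bmatrix}0\\ \xi_j\end{bmatrix}$ with $\xi_j\in\F^{s\times p}$.

Now view $B_1,B_2$ as $3\times3$ block matrices. The $(3,1)$ block of the equation $B_1B_2=B_2B_1$ reads $\xi_1^*\Phi=\xi_2^*\Lambda\Phi$. As $\Phi$ has rank $s$, this gives $\xi_1=\Lambda\xi_2$. The $(2,2)$ block then reads
\[
\Lambda(G+\xi_2\xi_2^*)=(G+\xi_2\xi_2^*)\Lambda.
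\]
So $\xi_2\xi_2^*$ is a corrector. Its rank is at most $p$, and hence equals $p$ by (i).
\end{proof}

\subsection{Completions and isotropic subspaces}

We say that a square matrix $V$ is Hermitian (positive semidefinite, positive definite) \emph{on a subspace} $\mathcal L$ if the form $(f,g)\mapsto g^*Vf$ on $\mathcal L$ has that property. The last two properties include the first.

\begin{lem}\label{lem:sub}
Let $V_1,\dots,V_m\in\F^{k\times k}$ have entries in $\Q(i)$, and put
\[
\Omega=i\sum_{j=1}^m j\,(V_j-V_j^*),\qquad d=k-i_+(\Omega).
\]
One can construct in polynomial time a pair \eqref{pair} over $\F$, with entries in $\Q(i)$ and with $\Lambda>0$, which has the following properties.
\begin{itemize}
\item[(i)] $i_\pm(H)=mk+i_\pm(\Omega)$. In particular, $p:=i_+(H)=(m+1)k-d$.
\item[(ii)] If $\cd_\F(A_1,A_2)=p$, then all $V_j$ are positive semidefinite on some $d$-dimensional subspace of $\F^k$.
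\item[(iii)] If all $V_j$ are positive definite on a subspace $\mathcal L\subseteq\F^k$, then
\[
\cd_\F(A_1,A_2)\le(m+1)k-\dim\mathcal L.
\]
\end{itemize}
\end{lem}

\begin{proof}
Let $s=(2m+1)k$. Write the vectors of $\F^s$ as $(c,w)$, where $c=(c_0,\dots,c_m)$, $c_j\in\F^k$, and $w\in\F^{mk}$. Define
\[
\Delta c=(c_1-c_0,\dots,c_m-c_0),\qquad
R_0=\begin{bmatrix}Q&\Delta^*\\ \Delta&0\end{bmatrix}.
\]
Here $Q$ has the blocks $Q_{j0}=-V_j$ and $Q_{0j}=-V_j^*$ for $j=1,\dots,m$, and all its other blocks are zero. Let $\Lambda$ act on $c_j$ as the scalar $\lambda_j=2-1/(j+1)$, and on $w$ as the scalar $2$.

The columns of $\Phi$ are the standard basis vectors $e_1,\dots,e_s$, together with the vectors $-(R_0)_{ab}e_a+e_b$ for $a<b$. Then $\Phi$ has rank $s$, and $G+R_0$ is diagonal. Consequently $H=i(R_0\Lambda-\Lambda R_0)$, and the correctors are exactly the positive semidefinite matrices of the form
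\begin{equation}\label{corr}
R=\begin{bmatrix}R_1&\Delta^*\\ \Delta&N\end{bmatrix},\qquad R_1=Q+\diag(N_0,\dots,N_m),
\end{equation}
with Hermitian blocks $N_0,\dots,N_m,N$.

(i) The matrix $H$ has the form $\begin{bmatrix}H_1&C^*\\C&0\end{bmatrix}$, where
\[
C=-i\Delta\diag\Big(I,\tfrac12I,\dots,\tfrac1{m+1}I\Big)
\]
maps onto $\C^{mk}$. By a congruence, $i_\pm(H)$ equals $mk$ plus the corresponding index of the form $H_1$ restricted to $\ker C$. This kernel consists of the vectors with $c_j=(j+1)f$, $f\in\C^k$. The $(j,0)$ block of $H_1$ is $i(\lambda_j-\lambda_0)V_j$, and $(j+1)(\lambda_j-\lambda_0)=j$. Hence $c^*H_1c=f^*\Omega f$ on $\ker C$.

(ii) By Lemma \ref{lem:rigid}, there is a corrector \eqref{corr} of rank $p$. Then $\dim\ker R_1\ge d$. Let $c\in\ker R_1$. The quadratic form of $R\ge0$ vanishes at $(c,0)$, so $R$ annihilates this vector. Thus $\Delta c=0$, that is, $c=(f,\dots,f)$. The $j$th block row of $R_1c=0$ gives $V_jf=N_jf$ for $j\ge1$. Since $N_j\ge0$, every $V_j$ is positive semidefinite on the space of such vectors $f$.

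(iii) For $j\ge1$ choose $N_j>0$ with $N_jf=V_jf$ for all $f\in\mathcal L$. This is possible: with respect to $\mathcal L\oplus\mathcal L^\perp$, the first block column of $N_j$ is prescribed and has a positive definite top block, and we take the last diagonal block to be large. Let $\Pi$ be the orthogonal projection onto $\mathcal L^\perp$, and define $R_1$ by
\[
c^*R_1c=\|\Pi c_0\|^2+\sum_{j=1}^m\big\|N_j^{1/2}c_j-N_j^{-1/2}V_jc_0\big\|^2.
\]
This matrix has the form required in \eqref{corr}. Its kernel is $\{(f,\dots,f)\colon f\in\mathcal L\}$, which lies in $\ker\Delta$. Take $N=\Delta R_1^+\Delta^*$, where $R_1^+$ is the Moore--Penrose inverse. Then $R$ is a corrector with $\rank R=\rank R_1=(m+1)k-\dim\mathcal L$, and Lemma \ref{lem:rigid}(i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nd}]
The number $\delta(A)$ is computable in polynomial time by symmetric Gaussian elimination. Normality of a completion of size $n+\delta(A)$ is a system of quadratic equations in its unknown entries. So the problem is in $\ER$.

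Consider a graph with edges $e=1,\dots,m$, and put $k=\nu$. For $f=(f_0,u)\in\C\oplus\C^{\nu-1}$, define Hermitian matrices $K_e$ by
\[
f^*K_ef=|z_e(u)|^2-|f_0|^2.
\]
A common zero of these forms with $f_0=0$ has $u=0$. Hence they have a common nonzero zero if and only if the graph is realizable.

Apply Lemma \ref{lem:sub} with $\F=\C$ and $V_e=I-\frac i2K_e$. The matrix $\Omega=\sum_e eK_e$ is positive definite on the hyperplane $f_0=0$ and negative on the line $u=0$. Thus $i_+(\Omega)=k-1$, $i_-(\Omega)=1$, $d=1$, and $\delta(A)=p$. On a line $\C f$, the matrix $V_e$ is Hermitian if and only if $f^*K_ef=0$, and in that case it is positive definite there. By parts (ii) and (iii) of the lemma, $\nd(A)=p$ if and only if the graph is realizable. Part (iii) with $\mathcal L=\{0\}$ shows that $\nd(A)\le p+1$ in any case.
\end{proof}

\textbf{Open problem.} Can $\nd(A)$ be approximated within a constant factor in polynomial time?

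\section{The real case}\label{sec:re}

For a real matrix $A$, let $\rnd(A)$ be defined like $\nd(A)$, with real completions only. Then $\rnd(A)\ge\nd(A)\ge\delta(A)$.

\begin{thm}\label{thm:rnd}
For $A\in\Q^{n\times n}$, deciding whether $\rnd(A)=\delta(A)$ is $\ER$-complete. So is deciding whether $\nd(A)=\delta(A)$.
\end{thm}

\begin{proof}
Membership in $\ER$ is shown as before. Let $A$ be the matrix constructed in the proof of Theorem \ref{thm:nd}, with $\delta(A)=i_+(H)=p$. Let $\widehat A$ be the real matrix of $A$ regarded as an $\R$-linear operator. It is unitarily similar to $A\oplus\overline A$, so $\delta(\widehat A)=2p$. If $\nd(A)=p$, then regarding a minimal normal completion of $A$ as an $\R$-linear operator gives $\rnd(\widehat A)=\nd(\widehat A)=2p$.

It remains to show that $\nd(\widehat A)=2p$ implies $\nd(A)=p$. The matrix $\overline A$ arises in \eqref{pair} from the data $(-\overline\Phi,-\Lambda)$, for which $H$ is replaced by $\overline H$. Up to a permutation, $A\oplus\overline A$ therefore arises from $\Phi\oplus(-\overline\Phi)$ and $\Lambda\oplus(-\Lambda)$. By Lemma \ref{lem:rigid}(ii), these data admit a corrector of rank $2p$. Since $\Lambda>0$, the matrices $\Lambda$ and $-\Lambda$ have no common eigenvalue. So this corrector is the direct sum of a corrector for $A$ and a corrector for $\overline A$. By Lemma \ref{lem:rigid}(i), each summand has rank at least $p$. Hence both have rank $p$, and $\nd(A)=p$.
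\end{proof}

\section{Commuting completion problems}\label{sec:commut}

For pairs of complex Hermitian matrices, Theorem \ref{thm:nd} already applies. Commuting completions of real symmetric matrices were introduced in \cite{DST} for the construction of cubature formulae. For such pairs \eqref{lower} becomes
\begin{equation}\label{half}
\cd_\R(A_1,A_2)\ge\tfrac12\rank(A_1A_2-A_2A_1).
\end{equation}

\begin{thm}\label{thm:csd}
For symmetric $A_1,A_2\in\Q^{n\times n}$, deciding whether equality holds in \eqref{half} is $\ER$-complete.
\end{thm}

For real $V_j$ the matrix $\Omega$ has as many positive as negative eigenvalues, so we can no longer arrange that $d=1$. Instead, we encode equations by invariant subspaces, as is done for quiver Grassmannians in \cite{Re}, and use positivity to control their dimensions.

\begin{proof}
Membership in $\ER$ is again clear. Consider a graph with $q$ edges. Let $E_0$ be the real coordinate space of vectors $f=(f_0,u,w)$, where $f_0\in\R$, $u\in\C^{\nu-1}=\R^{2\nu-2}$ and $w\in\R^q$. Write $z_e(u)=x_e+iy_e$. To each edge attach two pairs of vectors in $\R^2$:
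\[
(f_0,x_e),\ (x_e,w_e)\qquad\text{and}\qquad(f_0,y_e),\ (y_e,f_0-w_e).
\]
Denote these pairs by $M_gf,\ M_g'f$, where $g=1,\dots,2q$, and regard $M_g,M_g'$ as linear maps from $E_0$ to a copy $E_g$ of $\R^2$. For $f_0=1$, all the pairs are linearly dependent if and only if $w_e=x_e^2=1-y_e^2$ for all $e$. We call such an $f$ a \emph{solution}. Solutions exist exactly when the graph is realizable, and they satisfy
\[
\|f\|^2<\gamma:=\nu^3+q+2.
\]

Put $E=E_0\oplus E_1\oplus\dots\oplus E_{2q}$ and $\kappa=\dim E$. Extend $M_g,M_g'$ by zero to operators on $E$, and let $P_g$ be the coordinate projection onto $E_g$, $g\ge1$. Let $\Pi$ be the projection onto the span of the first basis vectors of $E_0,\dots,E_{2q}$. On $E\oplus E$ define a symmetric matrix $\Sigma$ and, for each operator $M$ on $E$, a skew-symmetric matrix $J_M$:
\[
\Sigma=\big(\gamma\Pi-(I-\Pi)\big)\oplus\big(\gamma(I-\Pi)-\Pi\big),\qquad
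J_M=\begin{bmatrix}0&-M^T\\M&0\end{bmatrix}.
\]
Note that $J_M=J_I(M\oplus M^T)$.

Apply Lemma \ref{lem:sub} with $\F=\R$ and $k=2\kappa$. Take $V_1=\Sigma+J_I$, and let the other $V_j$ be the matrices $I+J_M$, where $M$ runs over all $P_g,M_g,M_g'$. Then $\Omega=2iJ_{M_*}$, where $M_*$ is block triangular with positive multiples of the identity on its diagonal. So $\Omega$ is invertible and $d=\kappa$. The number $p$ is the right-hand side of \eqref{half}.

Suppose that $f$ is a solution. The subspace
\[
\mathcal U=\R f\oplus\R M_1f\oplus\dots\oplus\R M_{2q}f\subseteq E
\]
is invariant under all $P_g,M_g,M_g'$. Hence the forms $J_I$, $J_{P_g}$, $J_{M_g}$, $J_{M_g'}$ vanish on the $\kappa$-dimensional subspace $\mathcal L=\mathcal U\oplus\mathcal U^\perp$ of $E\oplus E$. Furthermore, $\mathcal U$ is the graph of an operator $T$ from the range of $\Pi$ to its kernel, with $\|T\|^2<\gamma$, and $\mathcal U^\perp$ is the graph of $-T^T$. So $\Sigma$ is positive definite on $\mathcal L$. By Lemma \ref{lem:sub}(iii), $\cd_\R(A_1,A_2)=p$.

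Conversely, let $\cd_\R(A_1,A_2)=p$, and take $\mathcal L$ from Lemma \ref{lem:sub}(ii). The form $\Sigma$ is positive semidefinite on $\mathcal L$, and all the above skew-symmetric forms vanish on $\mathcal L$. Since $\dim\mathcal L=\kappa$, the subspace $\mathcal L$ is its own annihilator with respect to $J_I$. Therefore it is invariant under $M\oplus M^T$ for $M=P_g,M_g,M_g'$.

Let $e_0$ be the first basis vector of $E_0$. The form $\Sigma$ is negative at $(0,e_0)$, so this vector is not in $\mathcal L$. It therefore does not annihilate $\mathcal L$, which means that there is $(f,h)\in\mathcal L$ with $f_0=1$. Applying $M_g\oplus M_g^T$ and then $P_g\oplus P_g$, we obtain $(M_gf,0)\in\mathcal L$. Likewise $(M_g'f,0)\in\mathcal L$. If these two vectors were independent, then $\mathcal L$ would contain $E_g\oplus0$, on which $\Sigma$ is indefinite. So they are dependent for every $g$, and the $E_0$-component of $f$ is a solution.
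\end{proof}

\section{The separability problem}\label{sec:sep}

We will repeatedly use the following observation. Suppose that $\varphi(x,y)$ is a linear function of $x\otimes y$, or of $x\otimes\overline y$. Then $|\varphi(x,y)|^2$ is a real linear function of $xx^*\otimes yy^*$, and so defines a linear functional on Hermitian matrices. If this functional vanishes at $M$, then every term of every representation \eqref{sep} satisfies $\varphi(x_t,y_t)=0$.

\subsection{Deciding separability}

\begin{thm}\label{thm:sep}
Deciding whether a given Hermitian matrix $M$ on $\C^m\otimes\C^n$, with entries in $\Q(i)$, is separable is $\ER$-complete. This remains true if $m=n$, $M$ is real, and both $M$ and its partial transpose are positive semidefinite.
\end{thm}

The difficulty is that $M$ must be written down without knowing a realization of the graph, although every representation of $M$ is to contain one. Averaging over phases will confine the dependence on the realization to a few blocks, and in these blocks it can be cancelled.

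\begin{proof}
At most $(mn)^2$ terms are needed in \eqref{sep}, so the problem is in $\ER$.

Consider a graph with $k$ edges. Let $F\subseteq\C^k$ be the range of the map $u\mapsto(z_e(u))_e$, and let $P$ be the orthogonal projection onto $F$. The matrix $P$ is rational and computable in polynomial time. Write $\T$ for the unit circle. The graph is realizable if and only if $F\cap\T^k\ne\emptyset$.

\smallskip
\textbf{Step 1: the equations.} Let $m=n=3k+1$, and name the coordinates as follows:
\[
x=(a,X,\alpha,\alpha'),\qquad y=(b,Y,Y',\beta).
\]
Here $a,b\in\C$, and the other six entries are vectors in $\C^k$. Consider, for $l=1,\dots,k$, the equations
\begin{equation}\label{eqs}
\alpha_l'\beta_l=ab,\qquad \alpha_lY_l=\alpha_l'b,\qquad X_lY_l=aY_l',\qquad X_l\overline{Y_l'}=a\overline{Y_l}.
\end{equation}
If $ab\ne0$, then the first two give $\alpha_l'\ne0$ and $Y_l\ne0$. The third gives $Y_l'=X_lY_l/a$, and then the fourth gives $|X_l|=|a|$. Thus
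\begin{equation}\label{unimod}
\text{a solution of \eqref{eqs} with } ab\ne0 \text{ has } X/a\in\T^k.
\end{equation}

\smallskip
\textbf{Step 2: averaging.} Fix any $z\in\T^k$. Let $\phi,\theta_l,\eta_l$ be independent and uniformly distributed on $\T$, and put
\begin{gather*}
a=b=1,\qquad X=\phi z,\qquad Y_l=\theta_l,\qquad Y_l'=\phi\theta_lz_l,\\
\alpha_l=\eta_l\overline{\theta_l},\qquad\alpha_l'=\eta_l,\qquad\beta_l=\overline{\eta_l}.
\end{gather*}
These vectors satisfy \eqref{eqs}. Let $S(z)$ be the expectation of $xx^*\otimes yy^*$. It is separable, since the separable matrices form a closed convex cone.

Every coordinate of $x\otimes y$ is a monomial in the random phases times a unimodular constant. Coordinates with different monomials are uncorrelated. So $S(z)$ is block diagonal, with one block for each monomial. The coordinates which involve $z$ are exactly those which involve $\phi$, namely
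\begin{alignat*}{2}
X_jb&=z_j\phi,&\qquad X_j\beta_l&=z_j\phi\overline{\eta_l},\\
X_jY_l&=z_j\phi\theta_l,& aY_l'&=z_l\phi\theta_l,\\
X_jY_l'&=z_jz_l\phi^2\theta_l,&&\\
\alpha_j'Y_l'&=z_l\phi\theta_l\eta_j,&\alpha_jY_l'&=z_l\phi\theta_l\overline{\theta_j}\eta_j.
\end{alignat*}
Each coordinate in the last row has a monomial of its own, and contributes only a diagonal entry $1$. So $S(z)$ depends on $z$ only through the blocks of the monomials $\phi$, $\phi\overline{\eta_l}$, $\phi\theta_l$ and $\phi^2\theta_l$.

For a $k\times k$ matrix $Q$ and a coordinate $B$ of $y$, let $E_B(Q)$ be the matrix which equals $Q$ on the coordinates $X_1B,\dots,X_kB$ and is zero elsewhere. It is separable if $Q\ge0$. The blocks of $\phi$ and $\phi\overline{\eta_l}$ are $E_b(zz^*)$ and $E_{\beta_l}(zz^*)$.

Next, let $T_l(z)$ be the expectation of $xx^*\otimes yy^*$ for
\[
a=1,\qquad X=\phi z,\qquad Y_l=1,\qquad Y_l'=\phi z_l,
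\]
with all other coordinates zero. These vectors also satisfy \eqref{eqs}. The separable matrix $T_l(z)$ consists of the blocks of $\phi\theta_l$ and $\phi^2\theta_l$ in $S(z)$, together with a diagonal entry $1$ at the coordinate $aY_l$. We conclude that
\begin{equation}\label{indep}
S(z)-\sum_{l=1}^kT_l(z)-\sum_{l=1}^kE_{\beta_l}(zz^*)-E_b(zz^*)
\end{equation}
does not depend on $z$. Taking $z=(1,\dots,1)$, we see that it is an integer matrix which is computable in polynomial time.

\smallskip
\textbf{Step 3: the matrix $M$.} Let $U=\diag(\omega,\omega^2,\dots,\omega^k)$, where $\omega=e^{2\pi i/k}$. Every nonzero entry of $T_l(z)$ has the form $z_j\overline{z_{j'}}$. Hence $\sum_{t=0}^{k-1}T_l(U^tz)$ does not depend on $z$ either: the entry in question sums to $k$ if $j=j'$, and to $0$ otherwise. Define
\begin{equation}\label{M}
M=S(z)+\sum_{l=1}^k\sum_{t=1}^{k-1}T_l(U^tz)+\sum_{l=1}^kE_{\beta_l}(kI-zz^*)+E_b(kP-zz^*).
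\end{equation}
This is the sum of \eqref{indep}, the matrices $\sum_{t=0}^{k-1}T_l(U^tz)$, the matrices $E_{\beta_l}(kI)$, and $E_b(kP)$. So $M$ is the same for all $z\in\T^k$. It is real, rational, and computable in polynomial time.

\smallskip
\textbf{Step 4: correctness.} Since $\|z\|^2=k$, all terms of \eqref{M} except possibly the last are separable. If the graph is realizable, choose $z\in F\cap\T^k$. Then $kP-zz^*\ge0$, and $M$ is separable.

Conversely, suppose that $M$ has a representation \eqref{sep}. Any $x$ supported on $X$, together with any $y$ supported on $b$ or on $\beta_l$, satisfies \eqref{eqs}. So, by \eqref{M}, the matrix $M$ is a real linear combination of matrices $xx^*\otimes yy^*$ with $(x,y)$ satisfying \eqref{eqs}. By the observation at the beginning of this section, every term of \eqref{sep} satisfies \eqref{eqs}. The principal submatrix of $M$ on the coordinates $X_jb$ is $kP$, so every term also satisfies $bX\in F$. Finally, the diagonal entry of $M$ at the coordinate $ab$ is $1$, so some term has $ab\ne0$. For this term $X/a\in F\cap\T^k$ by \eqref{unimod}, and the graph is realizable.

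\smallskip
\textbf{Step 5: the Peres test.} Let $M'$ be the separable matrix obtained by omitting the last term of \eqref{M}. Both $M'$ and its partial transpose in the second factor are positive semidefinite. In both, the coordinates $X_jb$ carry a direct summand equal to $zz^*$. Indeed, only $S(z)$ contributes to these rows, and the $X_jb$ are the only coordinates of $x\otimes y$, or of $x\otimes\overline y$, whose monomial is $\phi$. Passing from $M'$ to $M$ replaces this summand by $kP\ge0$. So $M$ and its partial transpose are positive semidefinite.
\end{proof}

\begin{ex}
For a cyclically oriented triangle, $F$ is given by $z_1+z_2+z_3=0$. The rational matrix \eqref{M} on $\C^{10}\otimes\C^{10}$ is then separable, and each of its representations has a term with $X_1/X_2=e^{\pm2\pi i/3}$. So $M$ is not a positive combination of product states given by vectors over $\Q(i)$.
\end{ex}

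\textbf{Open problem.} Both dimensions grow in Theorem \ref{thm:sep}. What is the complexity of the exact $2\times n$ separability problem?

\subsection{The number of states}

\begin{thm}\label{thm:len}
Let $2\le m\le n$.
\begin{itemize}
\item[(i)] $L(m,n)\ge\lfloor n/2\rfloor^2$.
\item[(ii)] If $m\ge4$ and $n\ge240$, then $L(m,n)\ge(mn-m-n+2)^2$.
\end{itemize}
Consequently, $L(m,n)$ is of order $(mn)^2$ uniformly in $m,n\ge2$, and $L(m,n)/(mn)^2\to1$ as $m\to\infty$.
\end{thm}

Note that $L$ is nondecreasing in each argument. Indeed, compressing a representation of $M$ to a product of subspaces gives a representation of the compression of $M$.

\begin{lem}\label{lem:face}
Consider a system of equations, each linear in $x\otimes y$ or in $x\otimes\overline y$. Suppose that, up to scalars, only finitely many nonzero product vectors $\psi_1,\dots,\psi_N\in\C^m\otimes\C^n$ satisfy it. If the matrices $\psi_j\psi_j^*$ span a space of dimension $r$, then $L(m,n)\ge r$.
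\end{lem}

\begin{proof}
The convex cone generated by the $\psi_j\psi_j^*$ has dimension $r$. So it contains a matrix $M$ outside the finitely many subspaces spanned by $r-1$ or fewer of them. Every term in a representation of $M$ satisfies the equations, and is thus a multiple of some $\psi_j\psi_j^*$. Hence $\ell(M)\ge r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:len}]
(i) Put $k=\lfloor n/2\rfloor$. It suffices to show that $L(2,2k)\ge k^2$. We use Wilmshurst's harmonic polynomial \cite{Wil},
\[
h(z)=\Im\big(e^{-i\pi/4}z^k\big)+i\Im\big(e^{i\pi/4}(z-1)^k\big).
\]
Its real part vanishes on $k$ lines through $0$, and its imaginary part on $k$ lines through $1$. None of these lines is the real axis, and no two are parallel. So the zero set $Z$ of $h$ consists of exactly $k^2$ points.

Let $y=(y_0,y_1,\dots,y_k,y_1',\dots,y_k')\in\C^{2k+1}$, and put $y_0'=y_0$. There is a linear functional $\widetilde h$ on $\C^{2k+1}$ such that $h(z)=\widetilde h(y(z))$, where
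\[
y(z)=(1,z,\dots,z^k,\overline z,\dots,\overline z^{\,k}).
\]
On $\C^2\otimes\ker\widetilde h\cong\C^2\otimes\C^{2k}$, with $x=(x_0,x_1)$, consider the equations
\[
x_0y_{j+1}=x_1y_j,\qquad x_0\overline{y_{j+1}'}=x_1\overline{y_j'}\qquad(0\le j<k).
\]
If $x=(1,z)$, then a nonzero solution $y$ is a multiple of $y(z)$, and $z\in Z$. If $x=(0,1)$, then only $y_k$ and $y_k'$ can be nonzero. They are subject to one nontrivial relation, because $\overline z^{\,k}$ occurs in $h$. So there are finitely many solutions up to scalars.

For $x=(1,z)$ and $y=y(z)$, the entries of $xx^*\otimes yy^*$ include all $z^a\overline z^{\,b}$ with $0\le a,b<k$. The leading terms of $\Re h$ and $\Im h$ are two independent linear combinations of $z^k$ and $\overline z^{\,k}$. Hence, on $Z$, each of $z^k$ and $\overline z^{\,k}$ equals a polynomial in $z,\overline z$ of total degree less than $k$. By induction on the degree, every polynomial in $z,\overline z$ agrees on $Z$ with a combination of the above $k^2$ monomials. These monomials therefore span all functions on $Z$. So the $k^2$ matrices $xx^*\otimes yy^*$ with $z\in Z$ are linearly independent, and Lemma \ref{lem:face} applies.

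\smallskip
(ii) The product vectors form the Segre variety in $\mathbb P^{mn-1}$. It is irreducible, lies in no hyperplane, and has dimension $m+n-2$ and degree $N=\binom{m+n-2}{m-1}$. Put $s=mn-m-n+2$. We first note that
\begin{equation}\label{many}
N\ge s^2+s.
\end{equation}
For $m=4,5$ we have $N\ge n^3/6$ and $s\le4n$. For $m\ge6$ we have $N\ge n^5/120$ and $s\le n^2$. In both cases \eqref{many} follows from $n\ge240$.

The $s$-dimensional subspaces $\mathcal S\subset\C^m\otimes\C^n$ whose projectivizations meet the Segre variety transversally, in $N$ points, form a nonempty Zariski open subset of the Grassmannian. Let $\mathcal Y$ be its covering space whose points are such subspaces together with an ordering $\psi_1,\dots,\psi_N$ of these points. We use two classical facts:
\begin{itemize}
\item[(a)] the monodromy group is the full symmetric group, so that the complex manifold $\mathcal Y$ is connected;
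\item[(b)] for general $\mathcal S$, any $s$ of the vectors $\psi_j$ form a basis of $\mathcal S$.
\end{itemize}
These are the uniform position and general position theorems for hyperplane sections of an irreducible nondegenerate complex curve \cite[Chapter III, \S1]{ACGH}. They apply to the curve cut out on the Segre variety by $m+n-3$ general hyperplanes, which is irreducible and nondegenerate by Bertini's theorem.

Fix $\mathcal S$ as in (b). We claim that there are distinct indices $a_1,\dots,a_{s^2}$ and distinct indices $b_1,\dots,b_{s^2}$ such that the matrices $\psi_{a_t}\psi_{b_t}^*$ are linearly independent. Suppose that fewer than $s^2$ pairs have been chosen. By \eqref{many} and (b), the vectors $\psi_a$ with $a$ unused span $\mathcal S$, and so do the vectors $\psi_b$ with $b$ unused. The corresponding matrices $\psi_a\psi_b^*$ thus span a space of dimension $s^2$. One of them lies outside the span of those already chosen, which proves the claim.

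Let $\mathcal Z$ be the set of pairs $(\psi,\psi')\in\mathcal Y\times\mathcal Y$ for which the matrices $\psi_t(\psi_t')^*$, $t=1,\dots,s^2$, are linearly dependent. By the claim, applied to two orderings of the same section, $\mathcal Z\ne\mathcal Y\times\mathcal Y$. Locally, $\mathcal Z$ is defined by minors which are holomorphic in $\psi$ and antiholomorphic in $\psi'$. A function of this kind which vanishes on the diagonal vanishes in a neighborhood of it, as its Taylor series shows. So, if $\mathcal Z$ contained the diagonal, it would have an interior point. By (a) and the identity theorem it would then be all of $\mathcal Y\times\mathcal Y$.

Hence there is a subspace $\mathcal S$ which contains finitely many product vectors up to scalars, and for which $\psi_1\psi_1^*,\dots,\psi_{s^2}\psi_{s^2}^*$ are linearly independent. Lemma \ref{lem:face}, applied to the linear equations of $\mathcal S$, gives $L(m,n)\ge s^2$.

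\smallskip
For the last assertion, use (i) when $m\le3$ and (ii) when $m\ge4$; only finitely many pairs $(m,n)$ are left over. The upper bound is Carath\'eodory's.
\end{proof}

We finally return to normal completions. By \cite[Theorem 3.2]{Wsep}, a matrix
\begin{equation}\label{2n}
M=\begin{bmatrix}I_n&B^*\\B&C\end{bmatrix}
\end{equation}
is $2\times n$ separable if and only if there is a normal matrix
\begin{equation}\label{cert}
N=\begin{bmatrix}B&S\\ *&*\end{bmatrix}\qquad\text{with}\qquad BB^*+SS^*\le C.
\end{equation}
Without the inequality, a completion of size $2n-1$ always exists. With it, no linear bound holds.

\begin{cor}
For every $n\ge2$ there is a separable matrix \eqref{2n} for which every normal matrix \eqref{cert} has size at least $\lfloor n/2\rfloor^2-n$.
\end{cor}

\begin{proof}
Take $M$ with $\ell(M)\ge\lfloor n/2\rfloor^2$, and fix a representation of it. Invertible changes of basis in $\C^2$ and $\C^n$ preserve $\ell$. So we may assume that all $x_t$ have a nonzero first coordinate. Let $\Pi$ be the projection onto the orthogonal complement of the span of the $y_t$. Adding $\diag(1,0)\otimes\Pi$ to $M$ makes its upper left block invertible. This does not decrease $\ell$, since the old matrix is a compression of the new one. A change of basis in $\C^n$ now brings $M$ to the form \eqref{2n}.

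Let $N$ be as in \eqref{cert}, of size $r$, with eigenvalues $\lambda_j$. Let $v_j\in\C^n$ consist of the first $n$ coordinates of the corresponding orthonormal eigenvectors. Then
\[
M=\sum_{j=1}^r\begin{bmatrix}1&\overline{\lambda_j}\\ \lambda_j&|\lambda_j|^2\end{bmatrix}\otimes v_jv_j^*
+\begin{bmatrix}0&0\\0&1\end{bmatrix}\otimes(C-BB^*-SS^*).
\]
Thus $\ell(M)\le r+n$.
\end{proof}

\textbf{Open problem.} Does $L(2,n)/n^2$ converge, and if so, to which number in $[1/4,4]$?

\end{document}
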